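# Proper cocompact actions for McCool groups of right-angled Artin groups, twists included

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrigan proved that the symmetric outer automorphism group of a right-angled Artin group $A$ acts properly and cocompactly on a contractible complex. Abgrall proved the same for untwisted McCool groups, and recorded the case with twists as open. We prove it for McCool subgroups of the full group $\mathrm{Out}(A)$. These include $\mathrm{Out}(A)$ itself and the stabiliser of any finite set of conjugacy classes. All these groups are therefore of type VF.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $A$ be its right-angled Artin group. Each $\Delta\subseteq V$ generates a *standard subgroup* $A_\Delta$. Let $\mathcal G$ be a family of standard subgroups and $\mathcal H$ a family of subgroups. The *McCool group* $\mathrm{Out}(A;\mathcal G,\mathcal H^t)$ consists of the outer automorphisms that preserve the conjugacy class of each member of $\mathcal G$ and agree with an inner automorphism on each member of $\mathcal H$.

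### Previous results

Let $U(A)\le \mathrm{Out}(A)$ be the *untwisted* subgroup. It is generated by all Laurence–Servatius generators except the twists $u\mapsto uv$ with $u,v$ adjacent.

- Charney, Stambaugh and Vogtmann [CSV] constructed a contractible spine on which $U(A)$ acts properly and cocompactly.
- Corrigan [Co, Theorem A] constructed such a complex for the symmetric group $\Sigma\mathrm{Out}(A)\le U(A)$, the stabiliser of the set of conjugacy classes of length one.
- Abgrall [Ab] constructed one for $U(A)\cap\mathrm{Out}(A;\mathcal G,\mathcal H^t)$, where $\mathcal H$ is any finite family of finitely generated subgroups. He notes that the question is unanswered when twists are allowed, already for stabilisers of finitely many conjugacy classes.

Corollary D of [Co] asserts type VF for the stabiliser of a finite set of conjugacy classes in all of $\mathrm{Out}(A)$. Its proof uses a proper action on the untwisted spine, so it covers only the untwisted stabiliser. For example, when $A=\mathbb Z^2$ that spine is a point, while the stabiliser of a generator is infinite.

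With twists, the following was known.

- $\mathrm{Out}(A)$ acts with finite stabilisers, but not cocompactly, on a contractible Outer space (Bregman, Charney and Vogtmann [BCV]).
- $\mathrm{Out}(A;\mathcal G,\mathcal H^t)$ is of type VF if the members of $\mathcal H$ are standard (Day and Wade [DW]).
- Stabilisers of tuples of conjugacy classes are finitely presented (Day [Da]).
- $\mathrm{Out}(A;\mathcal H^t)$ is finitely generated for finite families $\mathcal H$ of finitely generated subgroups. Fioravanti [Fi] proves this for all special groups.

### New results

**Theorem A.** *Let $\mathcal G$ be a family of standard subgroups of $A$, let $\mathcal H$ be a finite family of finitely generated subgroups, and let $W$ be a finite set of conjugacy classes. The subgroup of $\mathrm{Out}(A;\mathcal G,\mathcal H^t)$ that permutes $W$ acts properly and cocompactly on a contractible CW complex. In particular, it is of type VF.*

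Corrigan's group is the case where $\mathcal G=\mathcal H=\emptyset$ and $W$ consists of the classes of length one. Theorem A removes the untwisted hypothesis from Abgrall's finiteness theorem. To my knowledge, the existence of a proper cocompact action is new even for $\mathrm{Out}(A)$. I do not claim that the complex has minimal dimension, or that finite subgroups have contractible fixed sets.

**Corollary B.** *The pointwise stabiliser in $\mathrm{Aut}(A)$ of an arbitrary subset of $A$ acts properly and cocompactly on a contractible CW complex.*

### Method

We regard a marked Salvetti complex as a set of $|V|$ trees. We join two such sets when their trees of non-commuting types have common refinements. The resulting flag complex $Y$ may be infinite-dimensional, but each vertex lies in only finitely many maximal cliques. We show that the part of $Y$ where $W$ is shortest is contractible. We then show that clique stabilisers are built from nilpotent groups and groups $\mathrm{GL}_k(\mathbb Z)$.

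Several ideas are borrowed. The Morse argument and the pushing lemma follow [CV] and [CSV], with the lexicographic norm and connectivity shortcut of [Co]. Treating a whole abelian class of multipliers as one move, and counting syllables, come from [Da]. Twist-dominant vertices come from [BCV]. Allowing infinite stabilisers, and the shape of the criterion in Lemma 3.3, come from McCullough and Miller [MM]; see also [AM].

## 2. Preliminaries

### Classes

A *letter* is an element of $V^\pm=V\cup V^{-1}$. Two letters are *adjacent* if their underlying vertices are adjacent. Write $u\le v$ if $\mathrm{lk}(u)\subseteq\mathrm{st}(v)$. This is a preorder on $V$, and we call its equivalence classes simply *classes*.

Call $v$ *dominant* if $\mathrm{st}(b)\subseteq\mathrm{st}(v)$ for some $b\ne v$, and *plain* otherwise. If $v$ is dominant and $v\le u$, then $b\in\mathrm{st}(u)$, so $u\in \mathrm{st}(b)\subseteq\mathrm{st}(v)$. Hence the class of a dominant vertex consists of the vertices with the same star, and these are all dominant. The class of a plain vertex consists of the vertices with the same link. For a class $C\ni v$ put
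$$L_C=\mathrm{st}(v)\ \text{ if $C$ is dominant},\qquad L_C=\mathrm{lk}(v)\ \text{ if $C$ is plain}.$$
Letters in $L_C^\pm$ are *inner* for $C$, and the others are *outer*.

Classes $C,C'$ *commute* if $C'\subseteq L_C$. This relation is symmetric, and $C$ commutes with itself exactly when it is dominant. If $C,C'$ do not commute, then $C'\cap L_C=\emptyset$. If in addition $L_C=L_{C'}$, then $C=C'$ and this class is plain. We abbreviate $L=L_C$ and $L'=L_{C'}$.

Let $\mathrm{Out}^0(A)$ be the normal subgroup generated by inversions, transvections and partial conjugations. It contains the permutations of each class. Together with $\mathrm{Aut}(\Gamma)$ it generates $\mathrm{Out}(A)$ [La].

**Lemma 2.1.**

(a) *$\mathrm{Out}^0(A)$ preserves the conjugacy class of each $A_{L_C}$.*

(b) *If $C,C'$ do not commute and $L'\not\subseteq L$, then $(C'\cup(L'\setminus L))^\pm$ is connected under adjacency.*

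*Proof.* (a) Let $v\in C$. If $u\in\mathrm{lk}(v)$ and $u\le u'$, then $u'\in\mathrm{st}(v)$, and $u'=v$ forces $v$ to be dominant. Together with the observation above, this shows that $L$ is upward closed. So transvections preserve $A_L$. Inversions, and partial conjugations by elements of $L$, also preserve it. If $y\notin L$, then $L\setminus\mathrm{st}(y)$ is empty or lies in the component of $v$ in $\Gamma\setminus\mathrm{st}(y)$. So a partial conjugation by $y$ is inner on $A_L$.

(b) If $C'$ is plain, every letter of $C'^\pm$ is adjacent to every letter of the nonempty set $(L'\setminus L)^\pm$. If $C'$ is dominant, take $a\in C'$ and $b\neq a$ with $\mathrm{st}(b)\subseteq\mathrm{st}(a)$. Then $b\notin L$, since otherwise $C\subseteq\mathrm{st}(b)\subseteq L'$. Both $a$ and $a^{-1}$ are adjacent to all the remaining letters of the set, and these include $b$. ∎

From now on we regard $\mathcal G$ as a set of subsets of $V$. Put $G=\mathrm{Out}(A;\mathcal G)$ and $G^0=G\cap\mathrm{Out}^0(A)$, and let $G_W$ be the setwise stabiliser of $W$ in $G$. We use the following theorem.

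> **[DW, Theorem D].** $G^0$ is generated by the inversions, transvections and extended partial conjugations that it contains.

An extended partial conjugation conjugates a union of components of $\Gamma\setminus\mathrm{st}(v)$ by $v$. Let $v^*\in H^1(A;\mathbb Z)$ denote the exponent sum of $v$. For $\psi\in\mathrm{Out}^0(A)$, the class $v^*\psi$ is supported on $\{u:u\le v\}$. So the matrix of $\psi$ is block triangular, with one invertible block for each class.

**Lemma 2.2.** *Every $\varphi\in G$ equals $\omega\psi$, where $\omega\in\mathrm{Aut}(\Gamma)$ preserves each $\Delta\in\mathcal G$, and $\psi\in G^0$ satisfies $v^*(\psi(v))\neq0$ for all $v$.*

*Proof.* Write $\varphi=\omega\psi$ with $\omega\in\mathrm{Aut}(\Gamma)$ and $\psi\in\mathrm{Out}^0(A)$. Expanding the determinants of the diagonal blocks shows that, after permuting within classes, we may assume all diagonal entries of $\psi$ are nonzero. On homology $\psi(\mathbb Z^\Delta)=\mathbb Z^{\omega^{-1}\Delta}$, so $\Delta\subseteq\omega^{-1}\Delta$. Hence $\omega\Delta=\Delta$ and $\psi\in G$. ∎

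### Trees

Let $T_v=T_{v^{-1}}$ be the Bass–Serre tree of the HNN splitting of $A$ with vertex group $A_{V\setminus v}$, edge group $A_{\mathrm{lk}(v)}$ and stable letter $v$. Let $x_v$ be its base vertex. Its edges correspond to the $v$-hyperplanes in the universal cover of the Salvetti complex, whose vertex set is $A$.

Write $\ell_T$ for translation length in $T$. Then $\ell=\sum_{v\in V}\ell_{T_v}$ is the cyclically reduced length.

Let $T\varphi$ denote $T$ with its action precomposed by $\varphi$. A *basic tree* is a tree $T_v\varphi$ with $\varphi\in G$, taken up to equivariant isomorphism. It has one orbit of vertices and two invariant orientations. Given an orientation, the signed count of edges along $[p,gp]$ defines a class $\chi_T\in H^1(A;\mathbb Z)$.

By Lemma 2.2, every basic tree is $T_v\psi$ with $\psi\in G^0$. Its *type* is the class of $v$. The type is well defined because it is the greatest class meeting the support of $\chi_T=\pm v^*\psi$. The group $G$ permutes types through graph automorphisms.

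The *pieces* of $T_v$ are its edges if $v$ is plain, and the translates of the axis of $v$ if $v$ is dominant. We use the same pieces in $T_v\psi$. They partition the edges, and $A$ permutes them transitively. By Lemma 2.1(a), the piece stabilisers of a tree of type $C$ are the conjugates of $A_L$. For dominant $C$, the group $A_L$ preserves only one line, so it is self-normalising.

Given a base vertex $p\in T$, each edge divides $A$ into two *halfspaces*, according to which side contains $gp$. Two such divisions *cross* if all four quadrants are nonempty. For a letter $u$, let $U_u$ be the set of elements having a reduced word that starts with $u$. This is a halfspace of $(T_u,x_u)$. The complement of $A_L$ is the union of the sets $sU_u$ with $s\in A_L$ and $u$ outer.

The next lemma is a minset argument of the kind used in [Ab].

**Lemma 2.3.**

(a) *Given $k$ and a bound on all $\ell(g_i)$ and $\ell(g_ig_j)$, there are finitely many tuples $(g_1,\dots,g_k)$ up to simultaneous conjugacy.*

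(b) *An outer automorphism that preserves $\ell$ is represented by a permutation of $V^\pm$.*

*Proof.* Let $\mathrm{Min}(g)$ be the set of $x\in A$ with $d(x,gx)=\ell(g)$. It consists of the $x$ whose image in each $T_v$ lies in the characteristic subtree (axis or fixed set) of $g$. So it is nonempty, convex and $g$-invariant.

The hyperplane of any edge of a characteristic subtree cuts $\mathrm{Min}(g)$. For an axis this is clear. For a fixed edge, the nearest-point projections to its two halfspaces are $g$-equivariant and $1$-Lipschitz, so they preserve $\mathrm{Min}(g)$.

Thus a $v$-hyperplane separating $\mathrm{Min}(g)$ from $\mathrm{Min}(h)$ lies on the bridge between their characteristic subtrees. By the usual formula for translation lengths in trees, there are at most $\lfloor\ell_{T_v}(gh)/2\rfloor$ such hyperplanes.

Choose $x$ minimising $\sum_j d(x,\mathrm{Min}(g_j))$. Suppose a halfspace $\mathfrak h$ contains $\mathrm{Min}(g_i)$ but not $x$. The first step of a shortest path from $x$ to $\mathfrak h$ enters a halfspace $\mathfrak h'\supseteq\mathfrak h$. It decreases the distance to $\mathrm{Min}(g_i)$, so it increases the distance to some $\mathrm{Min}(g_j)$. That set therefore misses $\mathfrak h'$, and hence misses $\mathfrak h$. Consequently
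$$d(x,\mathrm{Min}(g_i))\le\sum_{j\neq i}\sum_v\lfloor \ell_{T_v}(g_ig_j)/2\rfloor .$$
This bounds the word lengths of the $x^{-1}g_ix$ and proves (a).

For (b), let the $g_i$ be the images of the generators. By abelianising, they are conjugate to letters with distinct underlying vertices. For $i\ne j$, the product $g_ig_j$ has cyclic length $2$ and involves two generators. So the right-hand side vanishes, and every $x^{-1}g_ix$ is a letter. ∎

## 3. Labels

A *label of type $C$* is a function $\lambda:V^\pm\to\mathbb Z$ such that:

- adjacent outer letters have equal values;
- $\lambda(u^{-1})=-\lambda(u)$ for inner $u$;
- $\lambda(u)=0$ if $u$ is inner and adjacent to an outer letter.

The inner values define a homomorphism $\lambda:A_L\to\mathbb Z$, which is zero if $C$ is plain. If $C'$ does not commute with $C$, then $\lambda$ vanishes on $(L\cap L')^\pm$, because these letters are adjacent to $C'$.

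A *shift* of $\lambda$ adds a constant to all its outer values. The *blocks* of $\lambda$ are its nonempty level sets among the outer letters.

Define a crossed homomorphism $\partial_\lambda:A\to\mathbb Z[A/A_L]$ by
$$\partial_\lambda(u)=\lambda(u)A_L\quad(u\text{ inner}),\qquad \partial_\lambda(u)=\lambda(u)A_L-\lambda(u^{-1})\,uA_L\quad (u\text{ outer}).$$
It is well defined, since the three conditions give $(1-u')\partial_\lambda(u)=(1-u)\partial_\lambda(u')$ for adjacent $u,u'$. A shift changes $\partial_\lambda$ by a coboundary.

Let $f_\lambda(g)$ be the coefficient of $A_L$ in $\partial_\lambda(g)$. The coefficient of $\gamma A_L$ is then $f_\lambda(\gamma^{-1}g)-f_\lambda(\gamma^{-1})$. A geodesic never returns to a coset of $A_L$ that it has left. So for $s\in A_L$ and outer $u$,
$$f_\lambda(s)=\lambda(s),\qquad f_\lambda\equiv\lambda(s)+\lambda(u)\ \text{ on } sU_u.$$

Put $\ell_\lambda(g)=\lim_n\|\partial_\lambda(g^n)\|_1/n$. This is unchanged by conjugating $g$, and by shifting or negating $\lambda$.

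**Lemma 3.1.** *Let $w$ be a cyclically reduced word. If $w\in A_L$, then $\ell_\lambda(w)=|\lambda(w)|$. Otherwise write $w$ cyclically as $u_1s_1\cdots u_ks_k$, with the $u_i$ outer letters and $s_i\in A_L$. Then*
$$\ell_\lambda(w)=\sum_{i\in\mathbb Z/k}\big|\lambda(u_{i+1})+\lambda(s_i)-\lambda(u_i^{-1})\big|.\tag{1}$$

*Proof.* The word $w^n$ is geodesic, so it visits each coset of $A_L$ in at most one interval. Apart from the first and last visits, the coefficient of a visited coset is the corresponding expression in (1). ∎

For a letter $v$, call $\lambda$ *$v$-admissible* if $\ell_\lambda$ vanishes on $A_\Delta$ for every $\Delta\in\mathcal G$ with $v\notin\Delta^\pm$. Applying Lemma 3.1 to words of length at most two gives
$$\ell_\lambda|_{A_\Delta}=0\iff \lambda\text{ is zero on }(\Delta\cap L)^\pm\text{ and constant on }(\Delta\setminus L)^\pm.\tag{2}$$
In particular, the $v$-admissible labels of a given type form a group.

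**Lemma 3.2 (uncrossing).** *Let $\lambda,\mu$ be labels of non-commuting types $C,C'$, with $\lambda=0$ on $L'^\pm$ and $\mu=0$ on $L^\pm$. Let $Z=\{\lambda>0\}\cap\{\mu>0\}$. Then $1_Z$ is a label of both types, and:*

(a) *$\ell_{\lambda-1_Z}+\ell_{\mu-1_Z}\le\ell_\lambda+\ell_\mu$.*

(b) *Suppose $\lambda$ is $v$-admissible and $\mu$ is $m$-admissible, where $v\in C^\pm$, $m\in C'^\pm$ and $\lambda(m)=\mu(v)=0$. Then $\lambda-1_Z$ is $v$-admissible and $\mu-1_Z$ is $m$-admissible.*

*Proof.* The set $Z$ misses $(L\cup L')^\pm$. Suppose $u\in Z$ is adjacent to $u'\notin L^\pm$. Then $\lambda(u')>0$, so $u'\notin L'^\pm$, and so $\mu(u')>0$. By symmetry, $1_Z$ is a label of both types.

(a) Call $u_i^{-1}$ and $u_{i+1}$ the *ends* of the $i$th term of (1). Subtracting $1_Z$ changes a term only if exactly one of its ends lies in $Z$, and then changes it by at most $1$. Charge the change to that end. Each occurrence of an end in $Z$ receives one charge from $\lambda$ and one from $\mu$. We show that their sum is at most $0$.

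After inverting $w$ if necessary, the end is $z=u^{-1}$ for an occurrence of $u$ in $w$. Let $y$ be the next letter of the cyclic word outside $(L\cap L')^\pm$. Both labels vanish on the intervening letters.

If $y\in Z$, both charges are $0$. Otherwise $y$ is an outer letter with nonpositive value for one of the two labels, say $\lambda$. (When $y\in(L\cup L')^\pm$, this uses the vanishing hypothesis.) The term $|\lambda(y)-\lambda(z)|$ then drops by $1$, and the other charge is at most $1$.

(b) Let $\Delta\in\mathcal G$ with $v\notin\Delta^\pm$, and suppose $\Delta^\pm$ meets $Z$. Then $\lambda$ is a positive constant on $(\Delta\setminus L)^\pm$. So this set misses $L'^\pm$, and $m\notin\Delta^\pm$. Hence $\mu$ is also constant on this set, and $(\Delta\setminus L)^\pm\subseteq Z$. By (2), $1_Z$ is $v$-admissible as a label of type $C$. The other half is symmetric. ∎

### Labels of trees

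A basic tree $T$ of type $C$ *has label $\lambda$* if there are an invariant orientation, a piece $I$ with stabiliser $A_L$, and a vertex $p\in I$ such that, for every $g$, the projection of $gp$ to $I$ lies at signed distance $f_\lambda(g)$ from $p$. Equivalently, $\partial_\lambda(g)$ records the signed length of $[p,gp]$ in each piece.

In that case $d(p,gp)=\|\partial_\lambda(g)\|_1$. So $\lambda$ determines $T$, and $\ell_T=\ell_\lambda$. Also $\chi_T(u)$ equals $\lambda(u)$ for inner $u$, and $\lambda(u)-\lambda(u^{-1})$ for outer $u$.

Moving $p$ along $I$ shifts $\lambda$, and reversing the orientation negates it. If $C$ is plain, we can thus take $\lambda=1_P$ or $\lambda=1_{P^*}$, where $P$ and $P^*$ partition the outer letters. Since $\chi_T$ is nonzero on $C$, this partition separates some letter of $C^\pm$ from its inverse.

The tree $T_v$ has a label $\lambda_v^0$. It is $1_{\{v\}}$ if $v$ is plain, and $1_{\{v\}}-1_{\{v^{-1}\}}$ if $v$ is dominant.

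Two trees are *compatible* if both are obtained from one simplicial $A$-tree by equivariantly collapsing edges. Blocks $B,B'$ of labels of types $C,C'$ *cover* if $B\cup B'=V^\pm\setminus(L\cap L')^\pm$.

**Lemma 3.3.** *Trees $T,T'$ with labels $\lambda,\kappa$ of non-commuting types $C,C'$ are compatible if and only if some block of $\lambda$ and some block of $\kappa$ cover.*

*Proof.* Suppose $B,B'$ cover. Shift the labels so that they vanish on $B$ and $B'$ respectively. Then $\lambda=0$ on $L'^\pm$, $\kappa=0$ on $L^\pm$, and $\lambda\kappa=0$.

Bisect the edges of the Cayley graph of $A$. Let $N_\lambda$ be the Cayley graph of $A_L$, together with the half-edges leaving it in outer directions $u$ with $\lambda(u)\ne0$. This subgraph is connected. Extend $f_\lambda$ continuously so that it changes by $\lambda(u)$ along each such half-edge and is constant on every half-edge outside $N_\lambda$. Do the same for $\kappa$.

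Fix $\gamma\in A$. By the vanishing conditions, the translate $\gamma f_\kappa$ has a constant value $k'$ on $N_\lambda$, and $f_\lambda$ has a constant value $k$ on $\gamma N_\kappa$. From any point, follow a path until it first meets $N_\lambda\cup\gamma N_\kappa$. Both functions are constant along it. So every point satisfies $f_\lambda=k$ or $\gamma f_\kappa=k'$.

Hence no halfspace of $T$ crosses a halfspace of $T'$. Together they form an invariant nested family, with finitely many members separating any two points. The tree dual to this family collapses to both $T$ and $T'$.

Conversely, suppose $T,T'$ are compatible, and let $e,e'$ be edges of their base pieces. If the base vertices are images of one vertex in a common refinement, the halfspaces of $e$ and $e'$ do not cross. Changing the base vertex alters the halfspaces of $e$ by finitely many right cosets of $\mathrm{Stab}(e)$, and similarly for $e'$. So, for our base vertices, some quadrant lies in finitely many right cosets of $\mathrm{Stab}(e)$ and $\mathrm{Stab}(e')$.

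That quadrant cannot contain all large powers of a letter $u$ if no nontrivial power of $u$ fixes $e$ or $e'$. This applies to letters that are outer for both types, for which $f_\lambda(u^n)=\lambda(u)$ and $f_\kappa(u^n)=\kappa(u)$. If $C$ is dominant, it also applies to $c^{\pm1}$, where $c\in C$ is chosen with $\lambda(c)\neq0$; here $f_\lambda(c^{n})=n\lambda(c)$. Up to symmetry there are three cases.

*Both types are plain.* Some block $P$ of $\lambda$ is disjoint from some block $Q$ of $\kappa$. The block $Q$ contains a letter of $C'^\pm$, and this letter is adjacent to all of $L'^\pm$. So $P$ misses $L'^\pm$. Likewise $Q$ misses $L^\pm$. Thus $P^*$ and $Q^*$ cover.

*$C$ is dominant and $C'$ is plain.* By Lemma 2.1(b), one block $Q^*$ of $\kappa$ contains $(L\setminus L')^\pm$. If $\lambda$ took different values at $u,u'\in Q$, the powers of $u,u',c,c^{-1}$ would occupy all four quadrants for a suitable $e$. So $Q$ lies in one block $B$ of $\lambda$. Since $Q$ meets $C'^\pm$, the block $B$ contains $(L'\setminus L)^\pm$. Thus $B$ and $Q^*$ cover.

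*Both types are dominant.* By Lemma 2.1(b), we can shift so that $\lambda=0$ on $L'^\pm$ and $\kappa=0$ on $L^\pm$. Choose $c'\in C'$ with $\kappa(c')\neq0$. If $\lambda(u)\kappa(u)\neq0$, the powers of $u,c^{\pm1},c'^{\pm1}$ occupy all four quadrants for suitable $e,e'$. So the two zero blocks cover. ∎

We record two consequences.

**(3)** If $C$ is dominant, the block $B'$ of $\kappa$ must be the one containing $(L\setminus L')^\pm$. So compatibility says exactly that $\lambda$ is constant on $V^\pm\setminus(L^\pm\cup B')$. For fixed $\kappa$, this is a linear condition on $\lambda$.

**(4)** A tree with a label is compatible with $T_u$ for every outer $u$. Indeed, its block containing $u$ and the zero block of $\lambda^0_u$ cover. For dominant $u$ this uses Lemma 2.1(b).

The converse of (4) also holds.

**Lemma 3.4.** *If a basic tree $T$ of type $C$ is compatible with $T_u$ for all $u\in V\setminus L$, then it has a label.*

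*Proof.* We first choose a base vertex. For each $u\in V\setminus L$ take a common refinement of $T$ and $T_u$, subdivided so that no edge survives in both. Let $Z_u\subseteq T$ be the image of the preimage of $x_u$. This subtree is $A_{V\setminus u}$-invariant and meets $uZ_u$. For a vertex $p\in Z_u$, the halfspaces of $(T,p)$ do not cross those of $(T_u,x_u)$.

Suppose $Z_u\cap Z_{u'}=\emptyset$. Each generator $v$ preserves one of these subtrees, say $Z$, and the other one, $Z'$, meets $vZ'$. So $v$ fixes the projection of $Z'$ to $Z$. Being elliptic, $v$ also fixes the midpoint of $[y,vy]$, where $y$ is chosen with $y,vy\in Z'$. Thus every generator fixes the bridge between $Z_u$ and $Z_{u'}$. This is impossible, since $A$ fixes no point of $T$.

By Helly's theorem, $\bigcap_u Z_u$ is a nonempty $A_L$-invariant subtree. (If $L=V$, take all of $T$.) We choose $p$ in it, so that no halfspace of $(T,p)$ crosses any $sU_u$ with $u$ outer.

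*Dominant case.* The subtree contains the line $I$ preserved by $A_L$. Take $p\in I$, and let $f(g)$ be the signed position of the projection of $gp$ to $I$. Then $f(sg)=\chi_T(s)+f(g)$ for $s\in A_L$.

Each halfspace $\{f>k\}$ and its complement both meet $A_L$, while $U_u$ misses $A_L$ for outer $u$. Since they do not cross, $f$ is constant on $U_u$. Call its value $\lambda(u)$, and put $\lambda=\chi_T$ on inner letters.

For adjacent outer $u,u'$, the sets $U_u$ and $U_{u'}$ meet. Also $\chi_T$ vanishes on any vertex whose link is not contained in $L$. So $\lambda$ is a label, and $f=f_\lambda$.

*Plain case.* Take $p$ fixed by $A_L$. Some outer letter $u$ moves $p$, so some edge $e$ has a halfspace $\mathfrak h$ containing $u$ but not $1$. Then $U_u\subseteq\mathfrak h$ or $\mathfrak h\subseteq U_u$. In the second case, replace $(\mathfrak h,u)$ by $(u^{-1}(A\setminus\mathfrak h),u^{-1})$. So we may assume $U_u\subseteq\mathfrak h$.

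Any other set $sU_{u'}$, with $s\in A_L$ and $u'$ outer, misses both $1$ and $u$. It therefore lies in $\mathfrak h$ or in its complement. Also $A_L$ misses $\mathfrak h$, because $A_L$ fixes $p$.

Suppose $g\notin\mathfrak h$ is joined by an edge of the Cayley graph to $g'\in\mathfrak h$. Then $g\in A_L$. Otherwise $g$ and $g'$ would lie in disjoint sets of the form $sU_{u'}$. These would be the two sides of the hyperplane dual to that edge, yet both miss $A_L$.

So $\mathrm{Stab}(e)$ preserves a nonempty subset of $A_L$, and hence lies in $A_L$. It is conjugate to $A_L$, and applying the retraction $A\to A_L$ shows that it equals $A_L$.

Let $P$ be the set of outer $u'$ with $U_{u'}\subseteq\mathfrak h$. Then $1_P$ is a label and $1_{\mathfrak h}=f_{1_P}$. So $\partial_{1_P}(g)$ records the signed edges of $[p,gp]$. Since $\chi_T\ne0$, some $m\in P$ has $m^{-1}\notin P$. Then $[p,mp]=e$, so $p\in e$, and $T$ has label $1_P$. ∎

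## 4. The complex $Y$

Let $\sigma_0=\{T_v:v\in V\}$. The vertices of $Y$ are the sets $\sigma_0\varphi$ with $\varphi\in G$. Write $\sigma\sim\tau$ if any $T\in\sigma$ and $T'\in\tau$ of non-commuting types are compatible. This relation is symmetric and $G$-invariant, and it is reflexive by (4). Let $Y$ be its flag complex. Vertex stabilisers are finite by Lemma 2.3(b).

**Lemma 4.1.** *Each vertex of $Y$ lies in finitely many maximal cliques.*

*Proof.* It suffices to treat $\sigma_0$. If $\tau\sim\sigma_0$, every tree of $\tau$ has a label, by Lemma 3.4. Record the types and block partitions of these labels. There are finitely many possible records. By Lemma 3.3, the records determine $\sim$ among such vertices. So a maximal clique through $\sigma_0$ is determined by the set of records of its members. ∎

A *move* $x$ of type $C$ is defined as follows.

- If $C$ is plain, it is a pair $(P,v)$ such that $v\in C^\pm$, $v\in P$, $v^{-1}\notin P$, and $\lambda=1_P$ is a $v$-admissible label of type $C$. Let $\alpha_x$ fix $v$ and $A_L$, and send each outer letter $u\neq v^{\pm1}$ to $v^{\lambda(u)}uv^{-\lambda(u^{-1})}$.
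- If $C$ is dominant, it is a family $(\lambda_c)_{c\in C}$ of labels of type $C$ such that $\lambda_c$ is $c$-admissible and the matrix $N_x=(\lambda_c(c'))_{c,c'\in C}$ is invertible over $\mathbb Z$. Put $z(u)=\prod_c c^{\lambda_c(u)}$. Let $\alpha_x$ send $u\in C$ to $z(u)$, send $u\in L\setminus C$ to $uz(u)$, and send outer $u$ to $z(u)\,u\,z(u^{-1})^{-1}$.

These are Whitehead automorphisms, in Day's generalised sense when $C$ is dominant. To see that they are automorphisms, let $v\in C$. A component of the outer letters is either a single letter $u$ with $u\le v$, or $K^\pm$ for a component $K$ of $\Gamma\setminus\mathrm{st}(v)$. An inner letter with nonzero value also satisfies $u\le v$. So $\alpha_x$ is a product of inversions, transvections and partial conjugations.

By (2), $\alpha_x$ maps each $A_\Delta$ with $\Delta\in\mathcal G$ into a conjugate of $A_\Delta$. The image is a retract of that conjugate and is isomorphic to it. Since $A_\Delta$ is Hopfian, the two are equal. Thus $\alpha_x$ represents an element of $G$. Put $\sigma_x=\sigma_0\alpha_x$.

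If $w\in V$ is not a multiplier, then $\alpha_x$ preserves $A_{V\setminus w}$ and the double coset of $w$. So $T_w\alpha_x=T_w$. Evaluating on letters shows that $T_v\alpha_x$ has label $1_P$ in the plain case, and that $T_c\alpha_x$ has label $\lambda_c$ in the dominant case.

So $\sigma_x$ is obtained from $\sigma_0$ by replacing $T_v$, or all the $T_c$, with the trees having the given labels. It is unchanged if we shift the $\lambda_c$, or replace $(P,v)$ by $(P^*,v^{-1})$.

By (4), $\sigma_x\sim\sigma_0$. Graph automorphisms and inversions fix $\sigma_0$, and the other Day–Wade generators have the form $\alpha_x$. By Lemma 2.2, **$Y$ is connected**.

The *blocks* of a move are the nonempty common level sets of its labels among the outer letters. Write $x\sim y$ for $\sigma_x\sim\sigma_y$.

**Lemma 4.2.** *We have $x\sim y$ if and only if their types commute, or some block of $x$ and some block of $y$ cover.*

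*Proof.* By (4), only the new trees need to be compared. Apply Lemma 3.3 to each pair of labels $\lambda$ of $x$ and $\kappa$ of $y$. This settles the case of two plain moves, and the "if" direction in general.

Suppose $x\sim y$, the types $C,C'$ do not commute, and $C$ is dominant. The covering block of $\kappa$ is the one containing $C$. The covering block of $\lambda$ is the one containing $C'$ if $y$ is dominant, and the one containing the other block of $y$ if $y$ is plain. So each label uses the same block in every pair. Intersecting these blocks gives covering blocks of $x$ and $y$. ∎

## 5. Contractibility

Let $W_1=W$, let $W_2$ be the set of conjugacy classes of length at most two, and let $W_3,W_4,\dots$ list all singletons of conjugacy classes. In the lexicographically ordered group $\mathbb Z^{\mathbb N}$ put
$$|T|=\Big(\sum_{g\in W_i}\ell_T(g)\Big)_{i\ge1},\qquad \|\sigma\|=\sum_{T\in\sigma}|T|.$$
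Define $|\lambda|$ for labels in the same way, and put $|P|=|1_P|$.

By Lemma 2.3(b), distinct vertices have distinct norms. By Lemma 2.3(a), only finitely many vertices share a given second coordinate. So the norm well-orders the vertices.

The *descending link* of a vertex is the full subcomplex on its neighbours of smaller norm.

**Proposition 5.1.** *Every descending link is empty or contractible.*

*Proof.* Translating by $G$ changes only the sets $W_i$, so we may consider the descending link $D$ of $\sigma_0$. Assume $D\ne\emptyset$. For a move $x$ put $\delta(x)=\|\sigma_x\|-\|\sigma_0\|$, and call $x$ *descending* if $\delta(x)<0$. Let $D'\subseteq D$ be the full subcomplex on the vertices $\sigma_x$ with $x$ descending.

**Step 1: reduction to $D'$.** Write a vertex of $D$ as $\tau=\sigma_0\psi$, with $\psi$ as in Lemma 2.2. By Lemma 3.4 each $T_v\psi$ has a label. This label is $v$-admissible because $\psi\in G$.

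For plain $v$, the label separates $v$ from $v^{-1}$, since $v^*(\psi(v))\ne0$. So it defines a move. For dominant $C$, the labels of the $T_c\psi$ define a move, since the diagonal block of $\psi$ is invertible. The values of $\delta$ on all these moves sum to $\|\tau\|-\|\sigma_0\|<0$. So one of them is descending.

For a simplex $\Sigma$ of $D$, let $e(\Sigma)$ be the set of vertices of $D'$ all of whose trees occur in $\sigma_0$ or in vertices of $\Sigma$. This set is finite, nonempty and monotone in $\Sigma$. Moreover $\Sigma\cup e(\Sigma)$ is a simplex. The inclusions $\Sigma\subseteq\Sigma\cup e(\Sigma)\supseteq e(\Sigma)$ of poset maps homotope the identity of $D$ into $D'$. So it suffices to contract $D'$.

Among the types of descending moves, choose $C_0$ with $L_0=L_{C_0}$ maximal under inclusion. Let $M$ be a move of type $C_0$ minimising $\delta$. If $C_0$ is plain, write $M=(Q,m)$. Otherwise fix any $m\in C_0$.

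**Step 2: pushing.** Let $x\not\sim M$ be a descending move of type $C$. Then $C$ does not commute with $C_0$. Normalise the labels of $x$ to vanish at $m$.

If $C\ne C_0$, then $L_0\not\subseteq L$ by maximality. By Lemma 2.1(b), the labels of $x$ then vanish on $(C_0\cup L_0)^\pm$. If $C=C_0$, this class is plain, so they again vanish on $L_0^\pm$.

*Claim 1. There are a block $K\supseteq(L\setminus L_0)^\pm$ of $M$ and a descending move $r(x)$ of type $C$ whose labels are those of $x$, reset to $0$ on the outer letters not in $K$.*

If $C$ is plain, write $x=(P,v)$, with $m\notin P$. Otherwise pick any $v\in C$.

*Case 1: $C\neq C_0$, or $C=C_0$ and either $m^{-1}\notin P$ or $v\notin Q$.* Let $K$ be the block of $M$ containing $v$, and shift the labels of $M$ to vanish on $K$. By Lemma 2.1(b), they vanish on $L^\pm$.

Suppose that labels $\lambda$ of $x$ and $\mu$ of $M$ satisfy $\lambda\mu\neq0$. Choose signs $\varepsilon,\varepsilon'$ such that $Z=\{\varepsilon\lambda>0\}\cap\{\varepsilon'\mu>0\}$ is nonempty. The set $Z$ misses $(L\cup L_0)^\pm$, $v$ and $m$. By the case hypothesis it also misses $m^{-1}$.

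Replace $\lambda$ by $\lambda-\varepsilon1_Z$ and $\mu$ by $\mu-\varepsilon'1_Z$. By Lemma 3.2(b), this gives moves $x'$ and $M'$ (after renormalising, if $M$ is plain). By Lemma 3.2(a),
$$\delta(x')+\delta(M')\le\delta(x)+\delta(M).$$
Since $\delta(M')\ge\delta(M)$, we get $\delta(x')\le\delta(x)$.

Repeat with $x'$ and the original $M$. The sum of the absolute values taken by the labels of $x$ decreases at each step, and the values on $K$ never change. The process therefore ends, and it ends at the required $r(x)$.

*Case 2: $C=C_0$, $m^{-1}\in P$ and $v\in Q$.* Lemma 3.2(a) gives
$$|P\cap Q^*|+|P^*\cap Q|\le|P|+|Q|,\qquad |P\cap Q|+|P^*\cap Q^*|\le|P|+|Q|.$$

If $v^{-1}\in Q$, consider $(P\cap Q^*,m^{-1})$ and $(P^*\cap Q,v^{-1})$. Their values of $\delta$ sum to at most $\delta(x)+\delta(M)$. By minimality of $M$, the first is descending.

If $v^{-1}\notin Q$, consider
$$(P\cap Q,v),\quad(P\cap Q^*,m^{-1}),\quad(P^*\cap Q,m),\quad(P^*\cap Q^*,v^{-1}).$$
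Their values of $\delta$ sum to at most $2\delta(x)+2\delta(M)$. So one of the first two is descending.

We must check that these pairs are admissible. Since $P$ separates $m$ from $m^{-1}$, every $\Delta^\pm$ with $\Delta\in\mathcal G$ that contains $m$ also contains $v$. If $\Delta^\pm$ contains neither, then $1_P$ and $1_Q$ are both constant on its outer letters. If it contains $v$ but not $m$, then its outer letters all lie in $Q$. In that case $v^{-1}\in Q$, and the only pair to check is $(P\cap Q^*,m^{-1})$, whose set misses $\Delta^\pm$. This proves Claim 1.

For any move $y$ for which $m$ is outer, let $B_y$ be its block containing $m$, and let $S_y$ be the union of its other blocks. Put $h(y)=\#S_y-\#B_y$. By Claim 1, $B_{r(x)}\supseteq B_x$, and the blocks $B_{r(x)}$ and $K$ cover. So $r(x)\sim M$.

**Step 3: neighbours of $x$.**

*Claim 2. Let $y\sim x$ be descending. Suppose that $y\sim M$, or that $y\not\sim M$ and $h(y)\ge h(x)$. Then $y\sim r(x)$.*

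We may assume that the type $C'$ of $y$ does not commute with $C$. Take covering blocks $B$ of $x$ and $B'$ of $y$. If $B=B_x$, then $B_{r(x)}$ and $B'$ cover, and we are done.

Otherwise $m\in B'$, so $B'=B_y$. Then
$$R:=S_y\cup(L'\setminus L)^\pm\subseteq B\subseteq S_x,\qquad B_x\subseteq B_y.$$

If $h(y)\ge h(x)$, these inclusions force $S_x=S_y$ and $B_x=B_y$, and hence $L=L'$. So $x$ and $y$ are plain moves with the same two blocks. Then $B_{r(x)}$ and $S_y$ cover.

Now suppose $y\sim M$. Since $m$ is outer for $y$, there are covering blocks $B_1$ of $M$ and $B_2$ of $y$. If $B_2\subseteq S_y$, then $B_1\cup R$ contains every letter outside $(L_0\cap L)^\pm$. Then $B_1$ and $B$ cover, contradicting $x\not\sim M$.

So $B_2=B_y$. The set $R$ misses $B_y$. It also misses $L_0^\pm$, because it lies in $S_x$. Therefore $R\subseteq B\cap B_1$. The labels of $r(x)$ are constant on $B\cap B_1$, so some block of $r(x)$ contains $R$. That block and $B_y$ cover. This proves Claim 2.

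**Step 4: the contraction.** Represent each vertex of $D'$ by one move, and put $r(x)=x$ when $x\sim M$. Totally order the vertices so that those with $x\sim M$ come first, and the rest follow in nondecreasing order of $h$.

Let $x_0<\dots<x_k$ span a simplex, and let $i\le j$. By Claim 2, $r(x_i)\sim x_j$. Since $r(x_i)\sim M$, Claim 2 also gives $r(x_i)\sim r(x_j)$.

So $r$ is simplicial, and each set $\{r(x_0),\dots,r(x_i),x_i,\dots,x_k\}$ spans a simplex. The standard prism homotopy joins the identity of $D'$ to $r$. The image of $r$ lies in the star of $\sigma_M$, which is a cone. Hence $D'$ is contractible. ∎

Let $Y_W$ be the full subcomplex of $Y$ on the vertices that minimise the first coordinate of the norm.

**Theorem 5.2.** *$Y_W$ is contractible, and $G_W$ acts on it with finitely many orbits of vertices.*

*Proof.* Build $Y$ by adding its vertices in order. By Proposition 5.1, each addition is a homotopy equivalence or adds an isolated point. Use transfinite induction, with compactness of spheres at limit stages. It shows that every initial segment has contractible components, one for each of its vertices with empty descending link.

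Since $Y$ is connected, there is only one such vertex. So every nonempty initial segment is contractible, and $Y_W$ is one of them.

If $\sigma_0\varphi\in Y_W$, then $\varphi(W)$ has a fixed total length, so there are finitely many possibilities for it. If $\varphi(W)=\varphi'(W)$, then $\varphi^{-1}\varphi'\in G_W$ carries $\sigma_0\varphi$ to $\sigma_0\varphi'$. ∎

## 6. Stabilisers of cliques

**Proposition 6.1.** *Let $\mathcal C$ be a nonempty intersection of maximal cliques of $Y$, and let $H$ be its stabiliser in $G_W$. Then $H$ maps onto a finite-index subgroup of a finite product of groups $\mathrm{GL}_k(\mathbb Z)\wr S_n$, with finitely generated virtually nilpotent kernel.*

*Proof.* After translating $\mathcal C$ and $W$, we may assume $\sigma_0\in\mathcal C$. By Lemma 3.4, every tree occurring in a vertex of $\mathcal C$ has a label.

**Step 1: lattices.** For dominant $C$, identify $A/A_{L_C}$ with the set of conjugates of the self-normalising subgroup $A_{L_C}$. Then $G$ acts on
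$$\bigoplus_{C\text{ dominant}}H^1(A;\mathbb Z[A/A_{L_C}])$$
by the formula $(\partial\varphi)(g)=\varphi^{-1}\partial(\varphi g)$ on cocycles.

An oriented basic tree of dominant type defines a class here, by counting signed edges in each piece. This assignment is equivariant. Each class $\xi$ has a stable length $\ell_\xi$, defined as for labels, and an augmentation $\chi_\xi\in H^1(A;\mathbb Z)$. Both are equivariant.

By (2) with $\Delta=V$, the labels of type $C$ modulo shifts embed in the $C$-summand. Let $\Lambda_C$ be the subgroup generated by the trees of type $C$ that occur in $\mathcal C$. It is free abelian of finite rank, and $H$ permutes the groups $\Lambda_C$.

Write $u\preceq v$ if $u\le v$ and every $\Delta\in\mathcal G$ containing $u$ contains $v$. Call the equivalence classes of $\preceq$ *fine classes*. For a fine class $J$, let $F_J\le H^1(A;\mathbb Z)$ be spanned by the $u^*$ with $u\preceq J$. Let $\mathrm{gr}_J\cong\mathbb Z^J$ be the quotient of $F_J$ by the span of those $u^*$ with $u\notin J$.

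A transvection $u\mapsto uv$ lies in $G$ only if $u\preceq v$. So $G^0$ acts on each $\mathrm{gr}_J$. By Lemma 2.2, $G$ permutes these groups.

For a fine class $J$ inside a dominant class $C$, let $\Lambda(J)\le\Lambda_C$ consist of the elements that are $v$-admissible for $v\in J$. Let $\Lambda_W(J)\le\Lambda(J)$ consist of those whose length vanishes on $W$. It is a subgroup by Lemma 3.1.

For $\xi\in\Lambda(J)$, the class $\chi_\xi$ is supported on vertices $u\le C$, and it vanishes on each $\Delta\in\mathcal G$ that misses $J$. So $\chi_\xi\in F_J$. Let $E_J\le\mathrm{gr}_J$ be the image of $\Lambda_W(J)$.

The group $H$ permutes the lattices $E_J$. This gives a homomorphism $\rho:H\to\Pi$, where $\Pi$ is the group of automorphisms of $\bigoplus E_J$ that permute the nonzero summands. The group $\Pi$ is a finite product of groups $\mathrm{GL}_k(\mathbb Z)\wr S_n$.

**Step 2: the kernel.** We claim that some finite-index subgroup $H_1\le H\cap G^0$

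1. fixes $T_v$ and its orientation for every plain $v$;
2. acts trivially on each $\Lambda(J)/\Lambda_W(J)$;
3. acts trivially on each $\Lambda_C\cap\ker\chi$.

For the first property, only finitely many plain trees have labels.

For the second, Lemma 3.1 expresses $\sum_{g\in W}\ell_\xi(g)$ as a sum of absolute values of finitely many integral linear forms in $\xi$. So it induces an invariant function on $\Lambda(J)/\Lambda_W(J)$ with finite sublevel sets. All orbits are therefore finite, and the lattice is finitely generated.

For the third, let $\xi\in\Lambda_C\cap\ker\chi$ have label $\lambda$. Then $\lambda$ vanishes on inner letters. Let $f(g)$ be the coefficient of $A_L$ in $\partial(g)$, for a cocycle $\partial$ representing $\xi$. Let $\mathrm{osc}(\xi)$ be the least diameter of the set of values of $f$ outside finitely many right cosets of $A_L$.

A coboundary changes $f$ by a constant outside finitely many such cosets, so $\mathrm{osc}$ is well defined. An automorphism $\varphi$ preserving $A_L$ replaces $f$ by $f\circ\varphi$, so $\mathrm{osc}$ is invariant under $H\cap G^0$.

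Off $A_L$, the function $f_\lambda$ takes only the outer values of $\lambda$. It takes each value $\lambda(u)$ on the infinitely many cosets $A_Lu^n$ with $n>0$. So $\mathrm{osc}(\xi)$ is the diameter of the set of outer values of $\lambda$. It has finite sublevel sets, and the claim follows.

Now let $N=H_1\cap\ker\rho$. By the first property, $N$ acts trivially on $\mathrm{gr}_J$ for plain $J$. For dominant $J$, it acts trivially on $E_J$. By the second property, applied to the $\lambda^0_v$ with $v\in J$, it also acts trivially on $\mathrm{gr}_J/E_J$. So $N$ acts unipotently on $H^1(A;\mathbb Z)$.

By the third property, $N$ then acts unipotently on each $\Lambda_C$. Its image in $\prod\mathrm{GL}(\Lambda_C)$ is therefore finitely generated nilpotent. The kernel of this action fixes every tree of $\sigma_0$, since a label determines its tree. So that kernel is finite. Hence $\ker\rho$ is finitely generated and virtually nilpotent.

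**Step 3: the image.** Fix a fine class $J$ in a dominant class $C$. Consider the moves
$$x=(\lambda^0_c+\theta^x_c)_{c\in C}$$
in which $\theta_c^x=0$ for $c\notin J$, and the class of $\theta_c^x$ lies in $\Lambda_W(J)$ for $c\in J$.

Direct substitution shows that $\alpha_x\alpha_y$ corresponds to the column of labels $\theta^x+N_x\theta^y$. Likewise $\alpha_x^{-1}$ corresponds to $-N_x^{-1}\theta^x$. So these automorphisms form a group. Let $\Omega_J$ be its image in $G$.

*The group $\Omega_J$ fixes each class in $W$.* In the notation of (1), $\alpha_x$ multiplies $s_i$ by the product of the elements $c\in C$ raised to the powers
$$\theta_c^x(u_{i+1})+\theta_c^x(s_i)-\theta_c^x(u_i^{-1}).$$
These all vanish for a word representing a class in $W$. Words in $A_L$ are handled in the same way.

*We have $\sigma_0\Omega_J\subseteq\mathcal C$.* The labels of $x$ have classes in $\Lambda_C$. By the linearity in (3), $\sigma_x\sim\tau$ for every $\tau$ in any of the maximal cliques defining $\mathcal C$. By maximality, $\sigma_x$ lies in each of those cliques.

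It follows that every $\Omega_J$-translate of $\mathcal C$ contains $\sigma_0$. By Lemma 4.1 there are finitely many such translates. So $\Omega_J\cap H$ has finite index in $\Omega_J$.

The group $\Omega_J$ fixes $u^*$ for $u\notin J$, so it acts trivially on $E_{J'}$ for $J'\ne J$. On $\mathrm{gr}_J$ it induces every automorphism that is trivial modulo $E_J$. Indeed, if such an automorphism sends $c^*$ to $c^*+e_c$, choose $\theta_c$ lifting $e_c\in E_J$. The matrix $N_x$ is then block triangular and invertible.

These automorphisms restrict to a finite-index subgroup of $\mathrm{GL}(E_J)$. To see this, let $\bar E$ be the direct summand of $\mathrm{gr}_J$ containing $E_J$ with finite index $d$. The level-$d$ congruence subgroup of $\mathrm{GL}(\bar E)$, extended by the identity on a complement, is trivial modulo $E_J$.

Hence $\rho(H)$ contains a finite-index subgroup of $\prod_J\mathrm{GL}(E_J)$, and so has finite index in $\Pi$. ∎

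## 7. Proofs of the main results

For a group $\Theta$, let $\underline E\Theta$ be its classifying space for proper actions. Call a $\Theta$-CW complex *finite* if it has finitely many orbits of cells. We use three standard facts.

- **(E1)** Virtually polycyclic groups have finite models for $\underline E$ [L2].
- **(E2)** $\mathrm{GL}_k(\mathbb Z)$ has a finite model, the well-rounded retract of its symmetric space [As]. Taking products of this model, so does every finite-index subgroup of a finite product of groups $\mathrm{GL}_k(\mathbb Z)\wr S_n$.
- **(E3)** Let $Z$ be a finite $\Theta$-CW complex whose cell stabilisers have finite models for $\underline E$. Then $Z\times\underline E\Theta$ is $\Theta$-homotopy equivalent to a finite proper $\Theta$-CW complex.

For (E3), see [L1, §3] and the proof of [LW, Proposition 5.1]. The part of $Z\times\underline E\Theta$ over a cell orbit $\Theta/S\times D^k$ is $(\Theta\times_S\underline E\Theta)\times D^k$. There one replaces $\underline E\Theta$ by a finite model for $\underline ES$, one orbit at a time.

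*Proof of Theorem A.* We first show that each group $H$ of Proposition 6.1 has a finite model for $\underline EH$. Let $Z$ be a finite model for $\underline E\rho(H)$, given by (E2). Its cell stabilisers in $H$ are virtually polycyclic. The product $Z\times\underline EH$ is a model for $\underline EH$, so (E1) and (E3) give a finite one.

Cover $Y_W$ by its intersections with the maximal cliques of $Y$ that meet it. Every nonempty intersection of members of this cover is a full simplex, possibly on infinitely many vertices, and so is contractible. By the nerve theorem and Theorem 5.2, the nerve $\mathcal N$ is contractible.

A simplex of $\mathcal N$ is a set of maximal cliques through a common vertex of $Y_W$. By Lemma 4.1 and Theorem 5.2, there are finitely many $G_W$-orbits of simplices. So the barycentric subdivision of $\mathcal N$ is a finite $G_W$-CW complex.

By Lemma 4.1 again, each cell stabiliser has finite index in the stabiliser of an intersection of maximal cliques. It therefore has a finite model for $\underline E$. By (E3), the contractible space $\mathcal N\times\underline EG_W$ is equivariantly homotopy equivalent to a finite proper $G_W$-CW complex. This gives the required action of $G_W$.

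For general $\mathcal H$, choose a finite generating tuple for each of its members. Let $W'$ consist of $W$ together with the classes of these generators and of their pairwise products. The group in Theorem A lies in $G_{W'}$.

The $G_{W'}$-orbit of $W$ is finite. By Lemma 2.3(a), so is the orbit of the conjugacy class of each generating tuple. So the group in Theorem A has finite index in $G_{W'}$, and it acts properly and cocompactly on the same complex.

Finally, $\mathrm{Out}(A)$ is virtually torsion-free [ChV]. A torsion-free subgroup of finite index in our group acts freely, and the quotient is a finite classifying space. ∎

*Proof of Corollary B.* Let $X\subseteq A$, where we may assume $A\neq1$. Fixing $X$ is a system of equations in the images of the generators. Since $A$ is linear, the Hilbert basis theorem lets us assume that $X$ is finite.

As in [Ab], extend automorphisms to $A*\langle s\rangle$ by fixing $s$. This maps the stabiliser of $X$ to
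$$\mathrm{Out}\big(A*\langle s\rangle;\{A\},\{\langle X,s\rangle\}^t\big).$$
The map is injective, because only the identity both normalises $A$ and centralises $s$.

For surjectivity, take a representative that fixes $\langle X,s\rangle$ and sends $A$ to $\gamma A\gamma^{-1}$. If $X$ contains a nontrivial element, then $\gamma\in A$, since $A$ is malnormal. Otherwise $\gamma\in\langle s\rangle A$, because $\gamma A\gamma^{-1}$ and $s$ generate the free product, and we compose with conjugation by a power of $s$. In both cases we obtain a representative preserving $A$. Now apply Theorem A. ∎

## References

- [Ab] A. Abgrall, *Relative untwisted outer space for right-angled Artin groups*, arXiv:2503.09588.
- [AM] P. Ardaiz Galé and C. Martínez Pérez, *The McCullough–Miller complex for right angled Artin groups*, arXiv:2506.03377.
- [As] A. Ash, *Small-dimensional classifying spaces for arithmetic subgroups of general linear groups*, Duke Math. J. 51 (1984).
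- [BCV] C. Bregman, R. Charney and K. Vogtmann, *Outer space for RAAGs*, Duke Math. J. 172 (2023).
- [ChV] R. Charney and K. Vogtmann, *Finiteness properties of automorphism groups of right-angled Artin groups*, Bull. Lond. Math. Soc. 41 (2009).
- [Co] G. Corrigan, *Outer space and finiteness properties for symmetric automorphisms of RAAGs, and generalisations*, arXiv:2503.05527.
- [CSV] R. Charney, N. Stambaugh and K. Vogtmann, *Outer space for untwisted automorphisms of right-angled Artin groups*, Geom. Topol. 21 (2017).
- [CV] M. Culler and K. Vogtmann, *Moduli of graphs and automorphisms of free groups*, Invent. Math. 84 (1986).
- [Da] M. Day, *Full-featured peak reduction in right-angled Artin groups*, Algebr. Geom. Topol. 14 (2014).
- [DW] M. Day and R. Wade, *Relative automorphism groups of right-angled Artin groups*, J. Topol. 12 (2019).
- [Fi] E. Fioravanti, *Generators for automorphisms of special groups*, arXiv:2601.22789.
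- [La] M. Laurence, *A generating set for the automorphism group of a graph group*, J. London Math. Soc. 52 (1995).
- [L1] W. Lück, *The type of the classifying space for a family of subgroups*, J. Pure Appl. Algebra 149 (2000).
- [L2] W. Lück, *Survey on classifying spaces for families of subgroups*, arXiv:math/0312378.
- [LW] W. Lück and M. Weiermann, *On the classifying space of the family of virtually cyclic subgroups*, Pure Appl. Math. Q. 8 (2012).
- [MM] D. McCullough and A. Miller, *Symmetric automorphisms of free products*, Mem. Amer. Math. Soc. 122 (1996).
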